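# On the instability of the cnoidal-wave solutions of the Serre system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies have reported that cnoidal waves of the Serre equations with small amplitude and steepness are spectrally stable. We prove that they are not. Every cnoidal wave whose ratio of height to depth is below an absolute constant is unstable, whatever its wavelength. We also prove the instability of all sufficiently long waves of any given height, and of an explicit family of short waves of unrestricted height. The perturbations are one-dimensional, and the instability persists for the nonlinear equations.

**Keywords:** cnoidal waves; solitary waves; instability; Floquet theory

## 1. Introduction

Long surface waves of finite height over a flat bottom are commonly described by the Serre (or Su–Gardner, or Green–Naghdi) system [1–3]. With unit gravity, total depth $h$ and depth-averaged velocity $u$, it reads

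$$
h_t+(hu)_x=0,\qquad u_t+h_x+uu_x-\frac1{3h}\big[h^3(u_{xt}+uu_{xx}-u_x^2)\big]_x=0 .
\tag{1.1}
$$

Up to translations, reflection and the choice of the speed $c_c$, its periodic traveling waves are determined by three numbers $0<h_0<h_1<h_2$:

$$
h=h_1+(h_2-h_1)\,\mathrm{cn}^2\Big(\tfrac{\sqrt{3(h_2-h_0)}}{2c}(x-c_ct),k\Big),\qquad u=c_c-\frac ch .
$$

Here $k^2=(h_2-h_1)/(h_2-h_0)$ and $c=\sqrt{h_0h_1h_2}$. The parameters used in [4] are $a_0=h_0$ and $a_1=h_2-h_0$. The waves become solitary as $h_0\to h_1$, and short as $h_0\to0$.

We call a wave *unstable* if the linearization of (1.1) has a nonzero solution $e^{\lambda t}\varphi(x-c_ct)$ with $\varphi$ bounded and $\operatorname{Re}\lambda>0$. Otherwise we call it *stable*.

Carter and Cienfuegos [5] computed the spectrum and concluded that waves of small amplitude and steepness are stable, while larger or steeper ones are unstable. Mitsotakis, Dutykh and Carter [4] adopted this conclusion and reproduced one unstable mode in a simulation. Li [6] proved that small solitary waves are linearly stable, and the modulation equations were found numerically to be hyperbolic in [7]. Instability of periodic waves has been proved for the Euler equations; see [8] and the recent preprint [9]. We know of no such proof for (1.1).

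In this paper we show that the stable small-amplitude regime of [4, 5] does not exist, and we treat two regimes of finite amplitude.

**Theorem 1.** *There is an absolute constant $\delta_0>0$ such that every cnoidal wave with $h_2-h_1\le\delta_0h_1$ is unstable.*

**Theorem 2.** *For each $C>1$ there is $\delta>0$ such that every cnoidal wave with $h_2\le Ch_1$ and $h_1-h_0\le\delta h_1$ is unstable.*

**Theorem 3.** *A cnoidal wave is unstable if*
$$
\frac{h_0}{h_1}\le\frac1{12}\Big(\frac{h_2-h_1}{h_2+h_1}\Big)^2 .
$$

Theorem 1 is uniform in the wavelength and in $k$. It includes the KdV regime, although the cnoidal waves of the KdV equation are stable [10].

Instability is an open condition. Hence the stable waves with $h_2\le Ch_1$ form a compact, possibly empty, subset of the open parameter domain $0<h_0/h_1<1<h_2/h_1$. We do not decide whether this set is empty, and we do not compute $\delta_0$ or $\delta$.

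Section 2 sets up the spectral problem. Theorems 3, 1 and 2 are proved in Sections 3, 4 and 5, respectively. Section 6 deals with nonlinear instability.

## 2. The spectral problem

### 2.1. Mass coordinates

Let $dy=h\,dx-hu\,dt$ and $\tau=1/h$. In the variables $(y,t)$, system (1.1) is

$$
\tau_t=u_y,\qquad u_t+p_y=0,\qquad p=\tfrac12h^2+\tfrac13h^2h_{tt}.
\tag{2.1}
$$

Put $S=h_0+h_1+h_2$ and $2P=h_0h_1+h_0h_2+h_1h_2$. The wave is an even function of $s=t-y/c$, with period $T$ and a crest at $s=0$. It satisfies $p+c^2\tau=P$ and

$$
h'^2=\frac{3(h-h_0)(h-h_1)(h_2-h)}{h^2},\qquad h''=-\frac32+\frac{3P}{h^2}-\frac{3c^2}{h^3}.
\tag{2.2}
$$

Define

$$
B(h)=9h^3-6Sh^2+9c^2,\qquad L=-\partial h^4\partial+B,\qquad H=L-3c^2 .
$$

By (2.2), a perturbation $v$ of $\tau$ changes $p$ by $\pi=Hv/3$. In particular, $L\tau'=0$.

A particle displacement $e^{\lambda y/c}X(s)$ gives $v=(\lambda X-X')/c$. The momentum equation becomes $(\partial-\lambda)\pi=cX''$, that is,

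$$
QX:=-(\partial-\lambda)H(\partial-\lambda)X-3c^2X''=0 .
\tag{2.3}
$$

For $\lambda\neq0$, the variables $r=\pi+c^2v$ and $w=c\lambda X$ turn this into

$$
Lv=3r,\qquad r'=\lambda(r+w-2c^2v),\qquad w'=\lambda(w-c^2v).
\tag{2.4}
$$

The displacement equals $\tilde X=e^{\lambda t}e^{-\lambda s}X$. The corresponding Eulerian perturbations of $h$ and $h(u-c_c)$ are $-(h\tilde X)_x$ and $\lambda h\tilde X$, so $\tilde X$ and the Eulerian mode determine each other. Thus the wave is unstable exactly when, for some $\operatorname{Re}\lambda>0$, equation (2.3) has a Floquet multiplier of modulus $e^{T\operatorname{Re}\lambda}$.

For $\lambda=i\mu$ with real $\mu\ne0$, the operator $Q$ is formally self-adjoint. Its multipliers are therefore symmetric under $\rho\mapsto1/\bar\rho$. We call those with $|\rho|=1$ *unit multipliers*.

Let $\omega=2\pi/T$ and $\theta_j=\theta+j\omega$. On Bloch functions $\sum v_je^{i\theta_js}$, the equation $QX=0$ is equivalent to $\mathcal Kv=0$, where

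$$
\mathcal K(\theta,\mu)=H+3c^2\operatorname{diag}(m_j),\qquad m_j=\frac{\theta_j^2}{(\theta_j-\mu)^2}.
$$

If $\theta_j=\mu$, we compress $\mathcal K$ to the subspace $v_j=0$.

### 2.2. Instability criteria

**Lemma 2.1.** *If there is no unit multiplier for some real $\mu\neq0$, the wave is unstable.*

*Proof.* Let $n(\lambda)$ count the multipliers of modulus larger than $e^{T\operatorname{Re}\lambda}$. For a stable wave, $n$ is constant in $\operatorname{Re}\lambda>0$. By symmetry it equals $2$ near $i\mu$. We show that $n=1$ for large real $\lambda$.

Suppose there is a multiplier of modulus $e^{\lambda T}$. Remove the factor $e^{\lambda s}$ from $v$ and $\pi$, and put $D=\partial+\lambda$ and $f=D^2v$. Then

$$
\pi''=-c^2f,\qquad 3\pi=-h^4f-(h^4)'Dv+(B-3c^2)v .
$$

The first equation gives $\langle f,\pi\rangle\ge0$. The second gives $3\langle f,\pi\rangle\le-(h_1^4-C/\lambda)\|f\|^2$. For large $\lambda$ it follows that $f=0$, and then $X=0$.

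The same argument applies while $h^4$ and $B-3c^2$ are deformed linearly to $1$ and $0$. At the end of this deformation the exponents are $0$, $0$ and $\lambda\pm\sqrt3c$, so $n=1$. ∎

Let $\mathcal M(\lambda)$ be the monodromy matrix. The proof shows that $\det(e^{-\lambda T}\mathcal M(\lambda)-e^{i\alpha})$ does not vanish identically in $\lambda$. By Hurwitz's theorem, an unstable $\lambda$ persists under small changes of the wave and of the real number $\alpha$. In particular, $e^{i\alpha}$ can be taken to be a root of unity.

The next criterion follows the idea of Bronski, Hur and Wester [11], who related short-wave instability in regularized long-wave models to a Hill equation.

**Lemma 2.2.** *If $0$ lies in an open spectral gap of $H$, the wave is unstable.*

*Proof.* Suppose that there are Bloch solutions with $\|v\|=1$ along a sequence $\mu\to\infty$. Put $f=-v''$. Then $(\theta_j-\mu)^2\pi_j=-c^2f_j$, so $\langle f,\pi\rangle\le0$. Since $3\pi=h^4f-(h^4)'v'+(B-3c^2)v$, we get $\|f\|\le C\|v\|_{H^1}$.

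Hence $v$ is bounded in $H^2$, and each $\pi_j$ tends to zero. A subsequence converges to a nonzero Bloch solution of $Hv=0$, which is impossible. Lemma 2.1 now applies. ∎

Let $E_1\le E_2\le\cdots$ be the Bloch eigenvalues of $Q$. They are continuous in $(\theta,\mu)$. The *index* is the number of negative ones.

**Lemma 2.3.** *Let the wave be stable. Suppose that for $0<\mu_1\le\mu\le\mu_2$ there are at most two unit multipliers, counted with algebraic multiplicity. Suppose also that the index at some $(\theta',\mu_2)$ exceeds the index at some $(\theta'',\mu_1)$ by at least two. Then for some $\mu\in[\mu_1,\mu_2]$ a unit multiplier has two independent Floquet solutions.*

*Proof.* Choose $n$ with $E_n(\theta'',\mu_1)\ge0>E_{n+1}(\theta',\mu_2)$. The closed sets $\{\mu:\max_\theta E_n\ge0\}$ and $\{\mu:\min_\theta E_{n+1}\le0\}$ are nonempty. By Lemma 2.1 they cover $[\mu_1,\mu_2]$, so they have a common point $\mu$.

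At this $\mu$, suppose that $E_n$ and $E_{n+1}$ have no common zero. Then $\{E_n\ge0\}$ and $\{E_{n+1}\le0\}$ are disjoint nonempty closed subsets of the $\theta$-circle. Each of them has at least two boundary points or is a single point.

A single point gives a multiple multiplier. Indeed, a simple unit multiplier persists as a unit multiplier of $Q-E$ for all small real $E$, so the corresponding eigenvalue takes both signs nearby. We obtain at least four unit multipliers, a contradiction. ∎

**Lemma 2.4.** *Let $A$ be a diagonalizable matrix whose eigenvalues are either imaginary or satisfy $|\operatorname{Re}|\ge\gamma>0$. Let $z'=Az+F$ on $|s|\le T/2$. Assume either that $T\ge1$ and $z(T/2)=\rho z(-T/2)$ with $|\rho|=1$, or that $T=\infty$ and $z$ is bounded. Then*
$$
\sup|z|\le C\Big(|z(0)|+\int|F|\Big),
$$
*where $C$ depends only on $\gamma$ and the eigenbasis.*

*Proof.* Integrate the components with imaginary eigenvalue from $s=0$. Each remaining component is the integral of $F$ against a uniformly bounded Green's function. ∎

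Consequently, if $|F|\le Ce^{-\gamma|s|}|z|$, a sequence of solutions with $\sup|z|=1$ cannot tend to zero locally uniformly.

## 3. Short waves

We prove Theorem 3. We have $H\tau'=-3c^2\tau'$, and $\tau'$ is odd with two zeros per period. Thus the lowest odd and the lowest even periodic eigenvalues of $H$ are negative. It suffices to show that the second even eigenvalue is positive. Then $0$ lies in the second gap [12], and Lemma 2.2 applies.

Put $b=(h_2-h_1)/(h_2+h_1)$ and $\varrho=h_0/h_1$. Introduce an angle $\psi\in[0,\pi]$ by

$$
\frac1h=\frac{h_1+h_2}{2h_1h_2}\,g,\qquad g=1+b\cos\psi,\qquad |ds|=\frac{h^2\,d\psi}{\sqrt{3h_1h_2(h-h_0)}} .
$$

With $W=h^2v$, the quadratic form of $H$ is $\int(W'^2-6ph^{-3}W^2)\,ds$. We have $2p\le(1+\varrho)h_1h_2$ and $h-h_0\ge(1-\varrho)h$. On even functions, the form is therefore at least a positive multiple of

$$
\int_0^\pi g^{3/2}\Big(W_\psi^2-\frac{1+\varrho}{1-\varrho}W^2\Big)d\psi .
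\tag{3.1}
$$

Let $\Omega$ be the first positive Neumann eigenvalue of $(g^{3/2}W_\psi)_\psi+\Omega g^{3/2}W=0$. The substitution $U=g^{3/2}W_\psi$ shows that $\Omega$ is the first Dirichlet eigenvalue of $\mathcal D=-\partial_\psi^2+\frac32(g_\psi/g)\partial_\psi$.

Take $U=g^{1/2}(1-\delta\sin^2\psi)\sin\psi$ with $\delta=b^2/31$. Then

$$
\frac{\mathcal DU}{U}=1+\frac{b^2\sin^2\psi}{g^2}+\delta\,\frac{6-(7+1/g)\sin^2\psi}{1-\delta\sin^2\psi}\ \ge\ 1+\frac{6b^2}{31},
$$

because $7g^2+g\le30$ and $\delta/(1-\delta)\le b^2/30$. Sturm comparison gives $\Omega\ge1+6b^2/31$.

If $\varrho\le b^2/12$, then $(1+\varrho)/(1-\varrho)\le1+2b^2/11<\Omega$. So (3.1) is positive definite on a subspace of codimension one, as required. ∎

## 4. Waves of small amplitude

By scaling, we take $h_1=1$ from now on. Write $h_2=1+2a$ and $h_0=1-\beta$.

If Theorem 1 fails, there is a sequence of stable waves with $a\to0$ along which $\beta$ and $k$ converge. Section 4.1 excludes a positive limit of $\beta$. Sections 4.2–4.4 exclude $\beta\to0$.

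### 4.1. Nearly sinusoidal waves

Reducing a collision of two eigenvalues to a $2\times2$ matrix is a standard method; see [8, 13–15]. We use it in the following form.

Let $R$ be the Schur complement of $\mathcal K$, or of $Q$, onto the modes $j=\pm1$. It is real and symmetric. Fix $\mu$, and suppose that:

- unit multipliers $e^{i\theta T}$ can occur only for $\theta$ in an interval $I$ on which $R$ is defined;
- $R_{11}$ is strictly increasing and $R_{-1,-1}$ is strictly decreasing on $I$;
- these two entries have a common zero, at which $R_{1,-1}\ne0$.

Then $\det R<0$ on $I$, and the wave is unstable by Lemma 2.1. We call this the *two-mode criterion*.

By (2.2), $\omega^2=3\beta+O(a)$. The first two cosine coefficients of $h$ are $a+O(a^2)$ and $(1-2\beta)a^2/(4\beta)+O(a^3)$. The off-diagonal entries of $\mathcal K$ are $\theta_j\theta_lA_{j-l}+B_{j-l}$, where $A_n$ and $B_n$ are the Fourier coefficients of $h^4$ and $B$. To leading order,

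$$
A_1=2a,\quad B_1=\tfrac32(4\beta-3)a,\quad A_2=\frac{1+\beta}{2\beta}a^2,\quad B_2=\frac{-12\beta^2+48\beta-9}{8\beta}a^2 .
$$

Up to a perturbation of size $O(a)$ from $H^1$ to $H^{-1}$, the operator $\mathcal K$ is diagonal with entries $d_j=\theta_j^2-3+3c^2m_j$. Hence

$$
R_{1,-1}=\theta_1\theta_{-1}A_2+B_2-\frac{(\theta_1\theta_0A_1+B_1)(\theta_{-1}\theta_0A_1+B_1)}{d_0}+O(a^3).
\tag{4.1}
$$

**The case $0<\lim\beta<1$.** Define $q\in(0,1)$, $\zeta$ and $M$ by

$$
\beta=\frac{1-q^3}{(1+2q)^2},\qquad \zeta^2=\frac3{1+q+q^2},\qquad M=(1-q)\zeta .
$$

Take $a=0$, $\mu=M\omega$ and $z=\theta_j/\omega$. Comparing coefficients gives

$$
(z-M)^2d_j=3\beta\big[(z+q\zeta)^2-1\big]\big[(z-\zeta)^2+2q\zeta^2\big].
$$

So the only unit multiplier is the double one at $\theta=-q\zeta\omega$, where $d_1=d_{-1}=0$. At this point

$$
\partial_\theta d_1>0>\partial_\theta d_{-1},\qquad \partial_\mu d_{\pm1}<0,\qquad d_0=-3\beta(1+4q+q^2).
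$$

By the implicit function theorem, $R_{11}$ and $R_{-1,-1}$ have a common zero $(\theta_*,\mu_*)$ nearby for small $a$. There (4.1) gives $R_{1,-1}=\Gamma a^2+O(a^3)$, with

$$
\begin{aligned}
\Gamma&=\tfrac32(1+\beta)(q^2\zeta^2-1)+\frac{-12\beta^2+48\beta-9}{8\beta}
+\frac{3\big[(4\beta q^2\zeta^2+4\beta-3)^2-16\beta^2q^2\zeta^2\big]}{4\beta(1+4q+q^2)}\\
&=\frac{3\,(3-17q+272q^2+260q^3+660q^4+196q^5+88q^6-4q^7)}{8(1+q+q^2)(1+2q)^2(1+4q+q^2)} .
\end{aligned}
\tag{4.2}
$$

This is positive, since $3-17q+272q^2>0$ and $88q^6>4q^7$. The two-mode criterion applies.

*Remark.* Keep $\theta-\mu$ fixed and let $\mu$ be complex. At the resonance, the derivative of $d_{\pm1}$ in this direction is $6/\theta_{\pm1}$. Solving $\det R=0$ gives, for fixed $\beta$, an eigenvalue with
$$
\operatorname{Re}\lambda=\frac{(1-q)\Gamma}{\sqrt{12(1+2q)}}\,a^2+O(a^3).
$$
Such weak growth is easy to miss numerically.

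**The case $\beta\to1$.** Now $c\to0$, and Theorem 3 allows us to assume $a=O(c)$. We let $\mu$ range over $[3\omega/2,\infty]$, with $\mathcal K=H$ at $\mu=\infty$.

We have $d_j=\theta_j^2-3+o(1)$ for $|\theta_j|\le5\omega/4$, and always $d_j\ge\theta_j^2-3$. So $\mathcal K$ is invertible outside an interval $I$ that shrinks slowly to $\theta=0$. On $I$, the matrix $R$ is defined and is continuous in $(\theta,\mu)$.

For $j\neq\pm1$ we have $(1+\theta_j^2)\,\partial_\theta(1/d_j)=O(1/c)$, even near a pole of $m_j$. The contribution of these terms to $\partial_\theta R$ is $O(a^2/c)=o(1)$. Together with (4.1), this gives, uniformly,

$$
\partial_\theta R_{\pm1,\pm1}=\pm2\sqrt3+o(1),\qquad R_{1,-1}=\big(\tfrac98+o(1)\big)a^2 .
$$

Let $\theta_\pm(\mu)\in I$ be the zero of $R_{\pm1,\pm1}$.

At $(\theta,\mu)=(0,\infty)$, both diagonal entries have the same value $R_0$. The odd eigenfunction $\tau'$ of $H$ gives

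$$
R_0-R_{1,-1}=-3c^2(1+o(1)).
$$

If $R_0\ge0$, then $R$ has one eigenvalue of each sign. The periodic operator $H$ is then invertible with exactly two negative eigenvalues, and Lemma 2.2 applies.

If $R_0<0$, then $\theta_+>\theta_-$ at $\mu=\infty$. At $(0,3\omega/2)$ we have $m_1=4$, $m_{-1}=4/25$ and $m_j\le16$ for all $j$. Both diagonal entries are then $O(c^2)$, and

$$
R_{11}+R_{-1,-1}=2R_0+3c^2\big(4+\tfrac4{25}\big)+O(a^2c^2)\ge6c^2 .
$$

Thus $\theta_+<\theta_-$ at $\mu=3\omega/2$. The two zeros coincide at some finite $\mu$, and the two-mode criterion applies.

### 4.2. The KdV scaling

Let $\varepsilon=h_2-h_0\to0$, and set

$$
h=1+\varepsilon\eta(\xi),\quad \xi=\tfrac{\sqrt{3\varepsilon}}2s,\quad \lambda=\tfrac{\sqrt3}{16}\varepsilon^{3/2}\Lambda,\quad \ell=\tfrac18\varepsilon\Lambda,\quad g=2k^2-1 .
$$

Derivatives and the period $T$ now refer to $\xi$. The profile satisfies

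$$
\eta'^2=4\eta(\eta+1-k^2)(k^2-\eta)/h^2 .
$$

At $\varepsilon=0$ we have $\eta=k^2\mathrm{cn}^2\xi$ and $\eta''=2k^2(1-k^2)+4g\eta-6\eta^2$. Moreover $Q=-(3\varepsilon/4)^2\mathcal P$, where

$$
\mathcal P=(\partial-\ell)\mathcal L_\varepsilon(\partial-\ell)+c^2\Lambda(\partial-\ell/2),
$$
$$
\mathcal L_\varepsilon=-\partial h^4\partial+\mathcal B,\qquad \mathcal B=\frac{4B}{3\varepsilon}=4g-12\eta+O(\varepsilon).
$$

We write $\mathcal L=\mathcal L_0$. The parameter $\Lambda=i\nu$ ranges over a compact set with $\nu>0$.

The next lemma approximates the wave that travels against the cnoidal wave. Its residual is only of second order in $\varepsilon$.

**Lemma 4.1.** *There are an imaginary $\kappa=O(\varepsilon)$ and a real $\gamma=\frac34+O(\varepsilon)$ such that $Z=e^{\kappa\xi}(1+\gamma(\tau-1))$ satisfies*
$$
e^{-\kappa\xi}\mathcal PZ=\tfrac3{64}\varepsilon^2\Lambda\big[(8g\eta-18\eta^2)'-\Lambda\eta\big]+O(\varepsilon^3).
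$$
*The error bound is uniform in $k$, both in $L^\infty$ and in $L^1$ of one period.*

*Proof.* Put $\delta=\kappa-\ell$, and let $\mathcal B_0$ be the value of $\mathcal B$ at $h=1$. Let $\kappa=\ell/2+O(\varepsilon^2)$ solve

$$
\delta^2(\mathcal B_0-\kappa^2)+c^2\Lambda(\kappa-\ell/2)=0 .
$$

Let $f=\tau-1=-\varepsilon\eta/h$. Since $\mathcal L_\varepsilon f'=0$,

$$
\begin{aligned}
e^{-\kappa\xi}\mathcal Pe^{\kappa\xi}&=\delta\mathcal B'+\delta^2(\mathcal B-\mathcal B_0)+O(\varepsilon^3),\\
e^{-\kappa\xi}\mathcal P(e^{\kappa\xi}f)&=c^2\Lambda f'+(\delta\mathcal Lf-2\kappa f'')'+O(\varepsilon^3).
\end{aligned}
$$

Choose $\gamma=4\delta B_h(1)/(3c^2\Lambda\varepsilon)$. Then

$$
\delta\mathcal B'+\gamma c^2\Lambda f'=\tfrac43\delta\big[B_h(h)-B_h(1)h^{-2}\big]\eta'=O(\varepsilon^3),
$$

because $B_h(1)=-9+O(\varepsilon)$ and $B_{hh}(1)=18+O(\varepsilon)$. The remaining terms are $-\frac3{64}\varepsilon^2\Lambda^2\eta$ and $\frac3{64}\varepsilon^2\Lambda(\mathcal L\eta+2\eta'')'$, which give the stated formula.

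Every error term contains $\eta$ or one of its derivatives. By the profile equation, these are uniformly bounded in $L^\infty$ and in $L^1$ of a period. ∎

### 4.3. Small modulus

Suppose that $k\to0$. After rescaling the period, $\mathcal P$ is analytic in $(\varepsilon,k^2)$ near $(0,0)$. At that point $T=\pi$, and $-\mathcal P$ has the symbol $\alpha^4-4\alpha^2+\nu\alpha$. For $\nu=48$ this equals

$$
\alpha(\alpha+4)(\alpha^2-4\alpha+12).
$$

Thus the modes $j=\pm1$ resonate at $\theta=-2$, and there are no other unit multipliers. The $(\theta,\nu)$-gradients of the diagonal entries of $R$ are $(48,0)$ and $(-176,-4)$. These entries therefore have a common zero $(\theta_*,\nu_*)$ that is analytic in $(\varepsilon,k^2)$. Let $G(\varepsilon,k^2)$ be the value of $R_{1,-1}$ there.

We first show that $G=O(\varepsilon^2)$. At $\nu=\nu_*$, the function $Z$ is a Bloch function with exponent $\theta_Z=\kappa/i-2\pi/T$. Its coefficients satisfy $Z_1=1+O(\varepsilon)$ and $Z_{-1}=O(\varepsilon)$. Lemma 4.1 gives

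$$
R(\theta_Z,\nu_*)\,(Z_1,Z_{-1})^{\mathsf T}=O(\varepsilon^2).
$$

The second row yields $R_{1,-1}=O(\varepsilon)$. The first row then yields $R_{11}=O(\varepsilon^2)$, so $\theta_Z-\theta_*=O(\varepsilon^2)$. We may thus replace $\theta_Z$ by $\theta_*$, and the second row becomes $G=O(\varepsilon^2)$.

Next fix $\varepsilon>0$ and let $k\to0$, so that $a=\varepsilon k^2/2$ and $\beta\to\varepsilon$. In the scaled variables, $-\mathcal P$ is obtained from $4\mathcal K/(3\varepsilon)$ by multiplying on both sides by $\operatorname{diag}(\theta_j-\mu)$. The two relevant factors tend to $2(1-\zeta)$ and $-2(1+\zeta)$. Section 4.1 therefore gives

$$
G=\tfrac43\varepsilon(\zeta^2-1)\Gamma k^4+O(k^6).
$$

As $\varepsilon\to0$ we have $q\to1$ and $(\zeta^2-1)/\varepsilon\to3$. By (4.2), $\Gamma\to27/8$. Since $G$ is analytic, the two estimates combine to give

$$
G=\varepsilon^2k^4\big(\tfrac{27}2+O(\varepsilon+k^2)\big).
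$$

The two-mode criterion applies.

### 4.4. Modulus bounded away from zero

Suppose now that $k$ has a limit in $(0,1]$. The equation $\mathcal PX=0$ is the system

$$
X'=V+\ell X,\qquad \mathcal L_\varepsilon V=Y-c^2\Lambda X,\qquad Y'=\ell\,(Y-\tfrac12c^2\Lambda X).
\tag{4.3}
$$

At $\varepsilon=0$, the function $Y$ is constant. The solutions with $Y=0$ satisfy the linearized KdV equation

$$
\mathcal LX'+\Lambda X=0 .
\tag{4.4}
$$

*Step 1: a double multiplier.* Let $\nu=N^3$ with $N_1\le N\le2N_1$. We fix $N_1$ large and then take $\varepsilon$ small.

Use the unknowns $(X,V/N,V'/N^2,Y/N^3)$ and the variable $N\xi$. Then (4.3) is a uniformly small perturbation of a constant system, whose exponents are $0$ and the three cube roots of $i$. Two of these have real parts $\pm\sqrt3/2$.

By the roughness of exponential dichotomies [16], system (4.3) has at most two unit multipliers. For the same reason (4.4) has at most one, counted with multiplicity. When $k=1$, the bounded solutions of (4.4) form a space of dimension at most one.

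The form of $-\mathcal P$ lies between two diagonal forms with symbols

$$
(1+O(\varepsilon))\alpha^4+O(1)\alpha^2+c^2\nu\alpha+O(\varepsilon\nu^2),
$$

where $\alpha$ is the frequency minus $\ell/i$. Both symbols are negative on $[-0.9N,-0.1N]$ and positive outside $(-1.1N,0.1N)$. The index therefore lies between $0.8NT/2\pi-1$ and $1.2NT/2\pi+1$. Since $T\ge3$, it increases by at least two from $N_1$ to $2N_1$.

By Lemma 2.3, each stable wave of the sequence has a two-dimensional space of Floquet solutions with a common unit multiplier, for some $N$ in this range.

*Step 2: a necessary condition.* Put $W=(\partial-\ell)Z=O(\varepsilon)$ and $z=(X,V,h^4V',Y)$. Lagrange's identity reads $\Phi'=-\overline{\mathcal PZ}\,X$, where

$$
\Phi=\bar ZY-\overline{\mathcal L_\varepsilon W}X+h^4(\bar WV'-\bar W'V)=e^{-\kappa\xi}Y+O(\varepsilon)|z| .
$$

In the two-dimensional space, choose a solution with $\Phi(-T/2)=0$ and $\sup|z|=1$. Then $\Phi(T/2)=0$ as well. By Lemma 4.1, $\Phi=O(\varepsilon^2)$ over the period, so $Y=O(\varepsilon)$.

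A subsequence converges locally uniformly to a bounded solution $X$ of (4.4). This limit is nonzero. If $T\to\infty$, that follows from Lemma 2.4, with $A$ the matrix of (4.3) frozen at $h=1$, because $\eta\le Ce^{-|\xi|}$ for $|\xi|\le T/2$.

If the limiting $k$ is less than $1$, then $X$ is periodic. Indeed, the limit of the two-dimensional space contains a solution with constant $Y\ne0$, so the common multiplier is $1$.

Divide $\int\overline{\mathcal PZ}\,X=0$ by $\varepsilon^2$ and pass to the limit:

$$
\int\big[(8g\eta-18\eta^2)'+\Lambda\eta\big]X\,d\xi=0 .
$$

The integral is over a period, or over $\mathbb R$ if $k=1$.

Multiplying (4.4) by $\eta'$ gives $\int\eta'X=0$. Multiplying it by $\eta$ and using $\mathcal L\eta=-2k^2(1-k^2)-6\eta^2$ gives $6\int(\eta^2)'X=-\Lambda\int\eta X$. We conclude that

$$
4\Lambda\int\eta X\,d\xi=0 .
\tag{4.5}
$$

*Step 3: the condition fails.* If $k=1$, then $X$ is a multiple of the squared eigenfunction $e^{2i\vartheta\xi}(\tanh\xi-i\vartheta)^2$, where $\Lambda=-8i\vartheta(1+\vartheta^2)$. For this function,

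$$
\int\eta X\,d\xi=\frac{2\pi\vartheta(1+\vartheta^2)}{3\sinh\pi\vartheta}\ne0 .
$$

If $k<1$, we use the classical argument of Hermite and Picard. With $Z_0=\xi-iK'$ we have $\eta=g/3-\wp(Z_0)$, where $\wp=Z_0^{-2}+p_2Z_0^2+p_4Z_0^4+\cdots$ has periods $2K$ and $2iK'$. Equation (4.4) becomes $X'''=12\wp X'+\Lambda X$. A series $X=\sum_{n\ge-2}X_nZ_0^n$ solves it when

$$
n(n+2)(n-5)X_n=\Lambda X_{n-3}+12p_2(n-4)X_{n-4}+12p_4(n-6)X_{n-6}+\cdots .
$$

This gives $X_{-1}=0$, $X_1=-\Lambda X_{-2}/12$ and $X_2=p_2X_{-2}$. The right side vanishes for $n=0$ and $n=5$, so all solutions are meromorphic.

The periodic solution is unique up to a factor, so $X(\xi+2iK')=mX(\xi)$ for some constant $m$. If $X_{-2}=0$, then $X$ is entire, and the argument principle shows that it has no zeros. It is then an exponential, which cannot solve the equation with $\Lambda\ne0$. Hence $X_{-2}\ne0$. Integration around a period rectangle gives

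$$
(1-m)\int\eta X\,d\xi=2\pi i\operatorname{Res}(\eta X)=\frac{2\pi i\,\Lambda X_{-2}}{12}\neq0 .
$$

In both cases (4.5) is contradicted. This proves Theorem 1. ∎

## 5. Long waves

Spectra of waves of large period are classically compared with the spectrum of the limiting solitary wave [17]. Here the instability comes from the continuous spectrum: a solitary wave converts part of a long linear wave into one that travels in the opposite direction.

### 5.1. Scattering by a solitary wave

Let $h_0=h_1=1$ and $h_2=c^2>1$. Write (2.4) as a first-order system for $z=(v,h^4v',r,w)$, and let $A$ be its matrix at $h=1$.

For small $\lambda=i\mu$, the matrix $A$ has two eigenvalues near $\pm\sqrt{3(c^2-1)}$ and two imaginary ones,

$$
\nu_\sigma=-\frac{\sigma\lambda}{c-\sigma}+O(\lambda^2),\qquad \sigma=\pm1 .
$$

The corresponding spectral coordinates can be chosen analytic in $\lambda$, with

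$$
z_\sigma=\frac\sigma2\Big(\frac r{c-\sigma}-\frac wc\Big)+O(\lambda)|z| .
$$

For a bounded solution, let $a^\pm_\sigma=\lim_{s\to\pm\infty}e^{-\nu_\sigma s}z_\sigma$.

**Lemma 5.1.** *There is a real $2\times2$ matrix $M$, with $M_{+-}M_{-+}<0$, such that the following holds as $\lambda=i\mu\to0$, $\mu\ne0$. Every nonzero bounded solution has $a^-\ne0$ and*
$$
a^+=a^-+\lambda\big(Ma^-+o(|a^-|)\big).
$$

*Proof.* It suffices to argue along subsequences of solutions normalized by $\sup(|r|+|w|)=1$. Put $f=\tau-1$.

The bounded kernel of $L$ is spanned by $\tau'$. By the Fredholm alternative, $\int r\tau'=0$ and

$$
v=\lambda^{-1}\Theta\tau'+\tilde v,\qquad \int\tilde v\tau'=0,\qquad \|\tilde v\|_{C^2}\le C .
$$

The functions $\tilde r=r+2c^2\Theta f$ and $\tilde w=w+c^2\Theta f$ satisfy

$$
\tilde r'=\lambda(r+w-2c^2\tilde v),\qquad \tilde w'=\lambda(w-c^2\tilde v).
\tag{5.1}
$$

Comparing $r(0)$ with $r(1)$ shows that $\Theta$ is bounded. Also, $\int r\tau'=0$ and (5.1) imply

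$$
\int f\,(r+w-2c^2\tilde v)\,ds=0 .
\tag{5.2}
$$

Along a subsequence, $\Theta$ converges and $\tilde r,\tilde w$ converge locally uniformly to constants. We write these constants as $(c^2-1)V$ and $\sum_\sigma c(c-\sigma)a_\sigma$, where $V=a_++a_-$.

Differentiate $p+c^2\tau=P$ along the family of solitary waves and along the scaling symmetry. This gives

$$
L(c\,\partial_c\tau)=-6c^2f,\qquad L(\tau+\tfrac12s\tau')=3(c^2-1)+9c^2f .
$$

The limit of $\tilde v$ is therefore

$$
\tilde v=V(\tau+\tfrac12s\tau')+\Xi\,c\,\partial_c\tau,\qquad \Xi=\Theta+\tfrac32V .
$$

Put $b=\sqrt{c^2-1}$ and $\chi=\operatorname{artanh}(b/c)$. By (2.2),

$$
\Delta:=\int f\,ds=-\frac{4b}{\sqrt3},\qquad J:=\int f^2ds=\frac4{\sqrt3}\Big(b-\frac\chi c\Big).
$$

In the limit, (5.2) becomes $\Xi\,\partial_c(c^3J)=\sum_\sigma[3c^2J-(1+\sigma c)\Delta]a_\sigma$. That is,

$$
\Xi=\sum_\sigma\frac{(3c^2+\sigma c+1)b-3c\chi}{2c\,(2cb-\chi)}\,a_\sigma .
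\tag{5.3}
$$

The denominator is positive because $\chi=\operatorname{arsinh}b<b$.

The vector $\tilde z=(\tilde v,h^4\tilde v',\tilde r,\tilde w)$ differs from $z$ by a decaying function. It solves $\tilde z'=A\tilde z+F$, where $F=O(f)$ and the last two components of $F$ are $O(\lambda f)$. Hence $\tilde z_\sigma'-\nu_\sigma\tilde z_\sigma=O(\lambda f)$, and $a^\pm\to a$.

If $a=0$, the limits of $\Theta$ and $\tilde v$ vanish. Lemma 2.4 then gives $\sup|\tilde z|\to0$, contrary to the normalization. Thus $a\neq0$.

By (5.1), the quotient $\lambda^{-1}(\tilde z_\sigma'-\nu_\sigma\tilde z_\sigma)$ converges to

$$
-\frac{\sigma c}{2(c-\sigma)}\big[(2c+\sigma)\Theta f+(c+\sigma)(\tilde v-V)\big]
$$

plus the derivative of a fixed linear function of the limit of $\tilde z$. This derivative integrates to zero, because the limit of $\tilde z$ has the same value at $\pm\infty$. We also have $\int(\tilde v-V)=\frac12V\Delta+\Xi\,c\,\partial_c\Delta$. Dominated convergence now gives

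$$
\frac{a^+_\sigma-a^-_\sigma}\lambda\to\frac{2\sigma c}{\sqrt3(c-\sigma)}\Big[\frac{(c+\sigma)(3c^2-\sigma c-1)}b\,\Xi-\Big(\frac{5c}2+\sigma\Big)bV\Big].
$$

Together with (5.3), this defines the real matrix $M$. Its off-diagonal entries are

$$
M_{\sigma,-\sigma}=-\frac{\sigma(c+\sigma)\,\mathcal N}{\sqrt3\,(c-\sigma)\,b\,(2cb-\chi)},\qquad \mathcal N=b(c^4-5c^2+1)+c(4c^2-1)\chi .
$$

Since $c\chi\ge b$, we have $\mathcal N\ge c^2b^3>0$. The two entries therefore have opposite signs. ∎

### 5.2. Waves of large period

If Theorem 2 fails, there is a sequence of stable waves with $h_0\to1$ and $h_2$ convergent. By Theorem 1 the limit of $h_2$ exceeds $1$, so the waves converge to a solitary wave. Their periods $T_n$ tend to infinity, and $0\le h-1\le Ce^{-\gamma|s|}$ for $|s|\le T_n/2$.

Fix a small $\mu>0$ and put $\phi=\mu(M_{--}-M_{++})$. For each wave, define $\nu_\pm$ and $z_\pm$ from its matrix frozen at $h=1$. The difference $(\nu_+-\nu_-)/i$ is strictly monotone in $\mu$. We can therefore choose $\mu_n\to\mu$ with $e^{(\nu_+-\nu_-)T_n}=e^{i\phi}$.

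By Lemma 2.1, there is a Floquet solution at $\mu_n$ with a unit multiplier and $\sup|z|=1$. By Lemma 2.4, a subsequence converges to a nonzero bounded solution of the solitary-wave problem. The values of $e^{-\nu_\sigma s}z_\sigma$ at $s=\pm T_n/2$ converge to $a^\pm_\sigma$ by dominated convergence. The Floquet condition becomes

$$
\operatorname{diag}(e^{i\phi},1)\,a^+=\rho\,a^-,\qquad|\rho|=1 .
$$

Lemma 5.1 now gives, as $\mu\to0$,

$$
\begin{pmatrix}M_{--}&M_{+-}\\M_{-+}&M_{--}\end{pmatrix}a^-=\frac{\rho-1}{i\mu}\,a^-+o(|a^-|).
$$

Thus $(\rho-1)/(i\mu)$ approaches the pair of non-real numbers $M_{--}\pm\sqrt{M_{+-}M_{-+}}$. However, its imaginary part is $|\rho-1|^2/(2\mu)=O(\mu)$. This contradiction proves Theorem 2. ∎

## 6. Nonlinear instability

We return to the unscaled variables $(y,t)$ and the period $T$ of Section 2.

**Theorem 4.** *For every unstable cnoidal wave there are $n\in\mathbb N$ and $\delta>0$ with the following property. System (2.1) has solutions of period $ncT$ in $y$ that start arbitrarily close to the wave, with the same means of $\tau$ and $u$, and later reach distance $\delta$ from the set of its translates. Distances are measured for $(\tau,u)$ in $H^1\times H^2$.*

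*Proof.* Eliminating $h_{tt}$ from (2.1) gives

$$
-p_{yy}+3\tau^4p=\tfrac32\tau^2+2u_y^2/\tau .
$$

Hence (2.1) is a smooth ordinary differential equation on the open subset $\{\tau>0\}$ of the periodic space $H^1\times H^2$. The wave is a $T$-periodic solution, and its orbit is the set of its translates.

By the observation after Lemma 2.1, there is a growing mode of period $ncT$ for some $n$. Its means vanish, because the means are conserved. Over the time $T$ it is multiplied by a number of modulus $e^{T\operatorname{Re}\lambda}>1$.

Within the affine space of fixed means, take a hyperplane transversal to the orbit. The return map is smooth, and its derivative at the fixed point has spectral radius greater than one. A fixed point of a $C^2$ map of a Banach space with this property is unstable [18, Theorem 5.1.5].

A solution that stays close enough to the compact orbit exists for all time, and its returns stay close to the fixed point. The orbit is therefore unstable. ∎

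## References

1. F. Serre, Contribution à l'étude des écoulements permanents et variables dans les canaux, *La Houille Blanche* 8 (1953).
2. C. H. Su and C. S. Gardner, Korteweg–de Vries equation and generalizations III, *J. Math. Phys.* 10 (1969).
3. A. E. Green and P. M. Naghdi, A derivation of equations for wave propagation in water of variable depth, *J. Fluid Mech.* 78 (1976).
4. D. Mitsotakis, D. Dutykh and J. D. Carter, On the nonlinear dynamics of the traveling-wave solutions of the Serre system, arXiv:1404.6725.
5. J. D. Carter and R. Cienfuegos, The kinematics and stability of solitary and cnoidal wave solutions of the Serre equations, *Eur. J. Mech. B/Fluids* 30 (2011).
6. Y. A. Li, Linear stability of solitary waves of the Green–Naghdi equations, *Comm. Pure Appl. Math.* 54 (2001).
7. S. Tkachenko, S. Gavrilyuk and K.-M. Shyue, Hyperbolicity of the modulation equations for the Serre–Green–Naghdi model, arXiv:1904.07276.
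8. V. M. Hur and Z. Yang, Unstable Stokes waves, *Arch. Ration. Mech. Anal.* 247 (2023).
9. *Spectral instability of finite-depth Stokes waves of arbitrary amplitude*, preprint, arXiv:2612.24996.
10. N. Bottman and B. Deconinck, KdV cnoidal waves are spectrally stable, *Discrete Contin. Dyn. Syst.* 25 (2009).
11. J. C. Bronski, V. M. Hur and S. L. Wester, Superharmonic instability for regularized long-wave models, arXiv:2105.15099.
12. W. Magnus and S. Winkler, *Hill's Equation*, Interscience, 1966.
13. B. Deconinck and O. Trichtchenko, High-frequency instabilities of small-amplitude solutions of Hamiltonian PDEs, arXiv:1505.03688.
14. R. P. Creedon, B. Deconinck and O. Trichtchenko, High-frequency instabilities of Stokes waves, *J. Fluid Mech.* 937 (2022).
15. P. Noble, L. M. Rodrigues and C. Sun, Spectral instability of small-amplitude periodic waves of the electronic Euler–Poisson system, arXiv:2210.10118.
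16. W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Math. 629, Springer, 1978.
17. R. A. Gardner, Spectral analysis of long wavelength periodic waves and applications, *J. Reine Angew. Math.* 491 (1997).
18. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
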